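\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Consecutive eigenvalues in nonpositive curvature]{Payne--P\'olya--Weinberger
and Yang type inequalities on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet Laplacian, Universal inequalities, Nonpositive curvature}
\subjclass[2020]{35P15, 58J50, 53C20}

\begin{document}

\begin{abstract}
We study consecutive Dirichlet eigenvalues of bounded open sets in Cartan--Hadamard
manifolds, with no lower bound on the curvature. We prove that the
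Payne--P\'olya--Weinberger inequality $\lambda_{n+1}\leq 3\lambda_n$ holds on every
Cartan--Hadamard surface, and that $3$ may be replaced by $29/10$. In dimension $N$ we
obtain the constant $1+2/\sqrt{N}+2/N$, which tends to one and remains valid on minimal
submanifolds of any codimension. We also show that, at the cost of a larger absolute
constant, the pinching term can be removed from the Yang type inequality of Chen, Zheng
and Lu. For $N\geq3$ our bounds do not reach the Euclidean constant $1+4/N$.
\end{abstract}

\maketitle

\section{Introduction}

The study of universal inequalities between eigenvalues of the Dirichlet Laplacian began in
the 1950s with Payne, P\'olya and Weinberger~\cite{ppw}, who proved that
$\lambda_{n+1}\leq3\lambda_n$ for every bounded planar domain and every $n$.
Thompson~\cite{thom} extended this to $\R^N$ with the constant $1+4/N$, and
Yang~\cite{yang} strengthened it to
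\[
\sum_{i=1}^n(\lambda_{n+1}-\lambda_i)^2\leq\frac4N\sum_{i=1}^n(\lambda_{n+1}-\lambda_i)\lambda_i ;
\]
see also~\cite{hast}. Ashbaugh and Benguria~\cite{asbe} showed that $\lambda_2/\lambda_1$
is largest for the ball, and in the plane the corresponding sharp bound for all $n$ has
recently been obtained by Huang, Song, Zhou and Zou~\cite{hszz}.

It is natural to ask whether such inequalities survive on Cartan--Hadamard manifolds, that
is, complete, simply connected manifolds of nonpositive sectional curvature. For hyperbolic
space there are results of Harrell and Michel~\cite{hami}, Benguria and Linde~\cite{beli},
Cheng and Yang~\cite{chya} and Luo~\cite{luo}, among others. When the curvature is
variable, however, the bounds which we know of all involve further information about the
metric. Those in~\cite{chch,ehi} depend on the mean curvature of an isometric immersion
into Euclidean space. Edelen's estimate for $\lambda_2-\lambda_1$ depends on a lower bound
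for the Ricci curvature and on the diameter of the domain, and he leaves open whether
these assumptions are needed~\cite{edel}. The result closest to ours is due to Chen, Zheng
and Lu~\cite{czl}: if $N\geq3$ and the sectional curvature lies between $-K^2$ and
$-\kappa^2$, then
\begin{equation}\label{eq:czl}
\sum_{i=1}^n(\lambda_{n+1}-\lambda_i)^2\leq4\sum_{i=1}^n(\lambda_{n+1}-\lambda_i)
\Bigl(\lambda_i-\frac{(N-1)^2}{4}\kappa^2+\frac{N-1}{2}(K^2-\kappa^2)\Bigr).
\end{equation}
See~\cite{fogo} for extensions to other operators, again under a pinching condition. The
dependence on $K$ is built into the usual method. This multiplies the eigenfunctions by a
function $f$ and requires an $L^2$ estimate for the products $u_i\Delta f$, which an upper
bound on the curvature does not provide.

Our aim here is to dispense with the lower bound altogether. The main result is that the
theorem of Payne, P\'olya and Weinberger holds on every Cartan--Hadamard surface, with some
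room to spare:
\[
\lambda_{n+1}<\frac{29}{10}\,\lambda_n\qquad\text{for all }n\geq1 .
\]
In dimension $N$ we prove that $\lambda_{n+1}<(1+2/\sqrt N+2/N)\lambda_n$, so that, as in
Euclidean space, the relative gaps are uniformly small in high dimensions. This bound also
holds on $N$-dimensional minimal submanifolds of Cartan--Hadamard manifolds. Finally, we
show that \eqref{eq:czl} remains true with the term $K^2-\kappa^2$ deleted and no lower
curvature bound, provided that $4$ is replaced by $17$.

The bounds on $\lambda_{n+1}/\lambda_n$ are obtained from a matrix-valued multiplier built
from normal coordinates. A degree argument selects the centre of these coordinates so that
all the orthogonality conditions hold at once, and the rest of the proof involves only first
derivatives of the multiplier. Choosing a centre by a topological argument goes back to
Weinberger~\cite{wein} and is basic to~\cite{asbe}. Two test functions with a common centre
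are also used in~\cite{hszz}, together with an angular Fourier decomposition which is not
available in variable curvature. The multiplier itself is well known in index theory, where
it defines Kasparov's dual Dirac element~\cite{kasp}.

In the next section we first reduce the problem to an inequality between quadratic forms.
We then prove this inequality on surfaces and in general dimensions, derive the Yang type
result, and give the degree argument. We close with a discussion of what remains open.

\section{Bounds for consecutive eigenvalues}

Let $M$ be a smooth Cartan--Hadamard manifold of dimension $d$, and let $\Sigma$ be a minimal
submanifold without boundary immersed in $M$, of dimension $2\leq N\leq d$. The case of main
interest is $\Sigma=M$, and it is the only one considered in Secs.~\ref{sec:surf}
and~\ref{sec:yang}. Given a nonempty, relatively compact open set $\Omega\subset\Sigma$, we
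consider the problem
\begin{equation}\label{eq:dir}
\begin{aligned}
-\Delta u&=\lambda u&\quad&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega
\end{aligned}
\end{equation}
in the weak sense in $H^1_0(\Omega)$, so that no regularity of $\partial\Omega$ is needed.
Its eigenvalues, counted with multiplicity, are denoted by
$\lambda_1\leq\lambda_2\leq\cdots$, and $u_1,u_2,\dots$ are corresponding real orthonormal
eigenfunctions. Integrals are taken over $\Omega$ with respect to the Riemannian volume
unless otherwise stated.

Since $M$ is diffeomorphic to $\R^d$, we may fix a smooth global orthonormal frame. We use it
to orient $M$ and to identify each tangent space with $\R^d$. For $y\in M$, set
\[
X=X_y(x):=\exp_y^{-1}x\in\R^d,\qquad r:=|X|=\operatorname{dist}(x,y),\qquad
\rho:=\sqrt{1+r^2}.
\]
The map $X_y(x)$ is smooth in $(x,y)$. We need three standard comparison results
(see~\cite{pete}). First, $X_y\colon M\to\R^d$ is a $1$-Lipschitz diffeomorphism. Second, the
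Hessian of $r^2/2$ on $M$ is bounded below by the metric. Third, if the sectional curvature
is at most $-\kappa^2$, with $\kappa\geq0$, then $\Delta_M r>(d-1)\kappa$ away from $y$.

From now on $\nabla$, $\dv$ and $\Delta$ refer to $\Sigma$, and $\partial_1,\dots,\partial_N$
denote the derivatives along a local orthonormal frame of $\Sigma$. By minimality, the
Laplacian of the restriction of a function to $\Sigma$ is the trace of its ambient Hessian
over $T\Sigma$. Hence the vector field $Z:=\nabla(r^2/2)$, whose components are
$Z_i=X\cdot\partial_iX$, satisfies
\begin{equation}\label{eq:comp}
|\nabla X|^2:=\sum_{i=1}^N|\partial_iX|^2\leq N,\qquad |Z|\leq r,\qquad \dv Z\geq N.
\end{equation}
In particular, $N\int u^2\leq-2\int u\,Z\cdot\nabla u$ for real $u\in H^1_0(\Omega)$, so that
$\lambda_1>0$. Note also that $r$ vanishes at no more than finitely many points of $\Omega$.

Let $\gamma_1,\dots,\gamma_d$ be Hermitian matrices on a finite-dimensional Hermitian space
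$S\neq\{0\}$ such that $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}I$; suitable tensor
products of Pauli matrices will do. For $\xi\in\R^d$ we write
$\gamma(\xi)=\sum_a\xi_a\gamma_a$, so that $\gamma(\xi)^2=|\xi|^2I$. The matrix
$\Gamma:=\gamma_1\cdots\gamma_d$ is unitary and satisfies
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\Gamma^2=\pm I,\qquad \Gamma\gamma(\xi)=(-1)^{d-1}\gamma(\xi)\Gamma,\\
\gamma(\xi^1)\cdots\gamma(\xi^d)=\Gamma
\end{gathered}
\end{equation}
for every $\xi\in\R^d$ and every positively oriented orthonormal basis $\xi^1,\dots,\xi^d$.
Our multiplier is
\[
F_y(x):=\frac{\gamma(X_y(x))}{\sqrt{1+|X_y(x)|^2}} .
\]
It acts on $S$-valued functions, which we always differentiate componentwise, so that no spin
connection enters. The following result supplies the centre $y$. As its proof is independent
of everything else, we postpone it to Sec.~\ref{sec:centre}.

\begin{proposition}\label{prop:centre}
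Let $E\neq\{0\}$ be a finite-dimensional complex subspace of $L^2(\Omega)$. There exist
$y\in M$ and a nonzero $U\in E\otimes S$ such that $F_yU$ is orthogonal to $E\otimes S$ in
$L^2(\Omega;S)$.
\end{proposition}

\subsection{A criterion for the ratio of consecutive eigenvalues}

For $U\in H^1_0(\Omega;S)$ and $\lambda\in\R$, let
$Q_\lambda(U):=\int\bigl(|\nabla U|^2-\lambda|U|^2\bigr)$. We wish to compare $Q_\Lambda(F_yU)$
with $Q_\lambda(U)$. The difference involves the matrices
\[
A_i:=\gamma(X)\gamma(\partial_iX)-Z_iI=\tfrac12\bigl[\gamma(X),\gamma(\partial_iX)\bigr].
\]
These are skew-Hermitian. Replacing $\partial_iX$ by its component orthogonal to $X$, which
does not change $A_i$, we see that
\begin{equation}\label{eq:Anorm}
A_i^*A_i=\bigl(r^2|\partial_iX|^2-Z_i^2\bigr)I .
\end{equation}
For $0<\lambda<\Lambda$, $y\in M$ and $w\in H^1_0(\Omega;S)$, define
\begin{equation}\label{eq:I}
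\begin{split}
\mathcal I(w):={}&\int\Bigl(|\nabla w|^2-2\sum_{i=1}^N\re\langle A_iw,\partial_iw\rangle\Bigr)\\
&+\int\Bigl((\Lambda-\lambda)r^2-\lambda-|\nabla X|^2+\frac{|Z|^2}{\rho^2}\Bigr)|w|^2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:crit}
Suppose that $\lambda_n=\lambda$, and that $\mathcal I(w)>0$ for every $y\in M$ and every
nonzero $w\in H^1_0(\Omega;S)$. Then $\lambda_{n+1}<\Lambda$.
\end{lemma}

Multiplying the metric by a positive constant preserves all our hypotheses and the ratio
$\lambda_{n+1}/\lambda_n$. We are therefore free to give $\lambda_n$ whichever positive value
is most convenient.

\begin{proof}
Let $E$ be the complex span of $u_1,\dots,u_n$, and take $y$ and $U$ as in
Proposition~\ref{prop:centre}. Set $w:=U/\rho$ and $V:=F_yU=\gamma(X)w$. Both belong to
$H^1_0(\Omega;S)$, and $V\neq0$ because $|V|=r|w|$. Since $\rho\,\partial_i\rho=Z_i$, we have
\begin{align*}
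|\partial_iU|^2&=(1+r^2)|\partial_iw|^2+2Z_i\re\langle w,\partial_iw\rangle
+\frac{Z_i^2}{\rho^2}|w|^2,\\
|\partial_iV|^2&=r^2|\partial_iw|^2
+2\re\langle\gamma(X)\gamma(\partial_iX)w,\partial_iw\rangle+|\partial_iX|^2|w|^2 .
\end{align*}
Moreover, $\Lambda|V|^2-\lambda|U|^2=\bigl((\Lambda-\lambda)r^2-\lambda\bigr)|w|^2$. It follows
that
\[
Q_\lambda(U)-Q_\Lambda(V)=\mathcal I(w)>0 .
\]
The components of $U$ lie in $E$, so $Q_\lambda(U)\leq0$, and hence $Q_\Lambda(V)<0$. The
components of $V$ are orthogonal to $E$, so
$Q_\Lambda(V)\geq(\lambda_{n+1}-\Lambda)\int|V|^2$. Thus $\lambda_{n+1}<\Lambda$.
\end{proof}

\subsection{The case of surfaces}\label{sec:surf}

The term in \eqref{eq:I} which needs care is the one containing $A_i$. In two dimensions it
is an angular current with a weight that depends on the metric, and we have no control over
the derivatives of this weight. We will cancel part of it against a Jacobian determinant,
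whose integral vanishes for every metric. The remainder turns out to be small enough to be
estimated pointwise.

\begin{theorem}\label{th:surf}
Let $\Omega$ be a nonempty bounded open subset of a Cartan--Hadamard surface. Then, for every
$n\geq1$,
\begin{equation}\label{eq:surf}
\lambda_{n+1}<\frac{29}{10}\,\lambda_n .
\end{equation}
In particular, the inequality $\lambda_{n+1}\leq3\lambda_n$ of Payne, P\'olya and Weinberger
holds on all such surfaces.
\end{theorem}

\begin{proof}
Here $N=d=2$. We normalise the metric so that $\lambda_n=2$, and verify the hypothesis of
Lemma~\ref{lem:crit} with $\lambda=2$ and $\Lambda=29/5$. Fix $y\in M$ and a nonzero
$w\in H^1_0(\Omega;S)$.

Away from $y$ we use the positively oriented orthonormal frame $e_1,e_2$ with
$e_1=\nabla r$. By the Gauss lemma, $\partial_1X=X/r$ and $\partial_2X$ is orthogonal to $X$.
Since $X$ is a $1$-Lipschitz diffeomorphism, $s:=|\partial_2X|$ takes values in $(0,1]$. The
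differential of $X$ at $y$ is the identity, so $X$ preserves orientation, and
\eqref{eq:Gamma} gives
\[
A_1=0,\qquad A_2=rs\,\Gamma .
\]
In this dimension $\Gamma=\gamma_1\gamma_2$ is a constant matrix which is both unitary and
skew-Hermitian. Writing
\[
t:=\frac{r^2}{1+r^2}\in[0,1),\qquad j:=\re\langle\Gamma w,\partial_2w\rangle ,
\]
we find that \eqref{eq:I} becomes
\begin{equation}\label{eq:I2}
\mathcal I(w)=\int\Bigl(|\partial_1w|^2+|\partial_2w|^2-2rs\,j
+\Bigl(\frac{19}{5}r^2-3-s^2+t\Bigr)|w|^2\Bigr).
\end{equation}

We begin with the radial derivative. Let
\[
\omega:=2-\frac{2t}{15},\qquad D:=\partial_1w+r\omega w .
\]
The vector field $\omega Z=r\omega e_1$ is smooth. Using \eqref{eq:comp} and
$r\partial_1t=2t(1-t)$, we obtain
\[
\dv(\omega Z)\geq2\omega+r\partial_1\omega=4-\frac{4t}{15}-\frac{4t(1-t)}{15}
\geq4-\frac{8t}{15}.
\]
Expanding $|D|^2$ and integrating by parts therefore yields
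\begin{equation}\label{eq:rad}
\int|\partial_1w|^2\geq\int|D|^2+\int\Bigl(4-\frac{8t}{15}-r^2\omega^2\Bigr)|w|^2 .
\end{equation}

Next we bring in the Jacobian. If $w$ is smooth and compactly supported, then the exterior
derivative of the one-form $\re\langle\Gamma w,dw\rangle$ is
$2\re\langle\Gamma\partial_1w,\partial_2w\rangle$ times the area form, because $\Gamma$ is
constant and skew-Hermitian. By Stokes' theorem and density,
$\int\re\langle\Gamma\partial_1w,\partial_2w\rangle=0$ for all $w\in H^1_0(\Omega;S)$. Thus
\[
\int\re\langle\Gamma D,\partial_2w\rangle=\int r\omega\,j ,
\]
and integrating the inequality $|\Gamma D-\frac14\partial_2w|^2\geq0$ gives
\begin{equation}\label{eq:jac}
\int|D|^2\geq\int\Bigl(\frac{r\omega}{2}\,j-\frac1{16}|\partial_2w|^2\Bigr).
\end{equation}

After inserting \eqref{eq:rad} and \eqref{eq:jac} into \eqref{eq:I2}, the only terms which
contain derivatives of $w$ are
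\[
\frac{15}{16}|\partial_2w|^2-2r\Bigl(s-\frac\omega4\Bigr)j
\geq-\frac{16}{15}\,r^2\Bigl(s-\frac\omega4\Bigr)^2|w|^2 ,
\]
where we have used $|j|\leq|w||\partial_2w|$. Hence $\mathcal I(w)\geq\int\Phi|w|^2$, with
\[
\Phi:=1-s^2+\frac{7t}{15}
+r^2\Bigl[\frac{19}{5}-\omega^2-\frac{16}{15}\Bigl(s-\frac\omega4\Bigr)^2\Bigr].
\]
Since $0<\omega/4\leq1/2$ and $0<s\leq1$, we have $|s-\omega/4|\leq1-\omega/4$. The
expression in square brackets is consequently at least
\[
\frac{19}{5}-\frac{16}{15}\Bigl(\omega^2-\frac\omega2+1\Bigr)
=-\frac7{15}+\frac{112}{225}\,t-\frac{64}{3375}\,t^2 .
\]
Using $s\leq1$ once more, together with $t=r^2(1-t)$, we conclude that
\[
\Phi\geq r^2\Bigl(\frac{7}{225}\,t-\frac{64}{3375}\,t^2\Bigr)\geq\frac{41}{3375}\,r^2t .
\]
This is positive away from $y$. Thus $\mathcal I(w)>0$, and Lemma~\ref{lem:crit} gives
$\lambda_{n+1}<29/5$, which is \eqref{eq:surf}.
\end{proof}

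\begin{remark}\label{rem:hyp}
(i) The constant in \eqref{eq:surf} cannot be lowered below
$j_{1,1}^2/j_{0,1}^2\approx2.5387$, the value of $\lambda_2/\lambda_1$ for a Euclidean disk.
Here $j_{p,1}$ is the first positive zero of the Bessel function $J_p$.

(ii) The set $\Omega$ may have any topology, but the ambient surface has to be simply
connected. For a long piece of a flat cylinder, $\lambda_2/\lambda_1=4$. For a flat torus with
a small disk removed, $\lambda_1$ tends to zero with the radius of the disk, while $\lambda_2$
stays above the first positive eigenvalue of the torus, so that the ratio is unbounded.
\end{remark}

\subsection{Higher dimensions and minimal submanifolds}

For general $N$ we regard the $A_i$ as the coefficients of a unitary connection and absorb
them into a single square. This uses nothing about the geometry beyond \eqref{eq:comp}, and
in particular the codimension plays no part.

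\begin{theorem}\label{th:gen}
Let $\Sigma$ be an $N$-dimensional Cartan--Hadamard manifold or, more generally, an
$N$-dimensional minimal submanifold of a Cartan--Hadamard manifold, where $N\geq2$. Then, for
every nonempty, relatively compact open set $\Omega\subset\Sigma$ and every $n\geq1$,
\begin{equation}\label{eq:gen}
\lambda_{n+1}<\Bigl(1+\frac{2}{\sqrt N}+\frac2N\Bigr)\lambda_n .
\end{equation}
\end{theorem}

\begin{proof}
Set $\omega:=1+\sqrt N$, and define $\lambda$ and $\Lambda$ by
\[
\lambda:=N(\omega-1)=N^{3/2},\qquad \Lambda-\lambda:=N+\omega^2-1=2N+2\sqrt N .
\]
Then $\Lambda/\lambda$ is the constant in \eqref{eq:gen}. We normalise the metric so that
$\lambda_n=\lambda$, and fix $y\in M$ and a nonzero $w\in H^1_0(\Omega;S)$. As $A_i$ is
skew-Hermitian, $\re\langle A_iw,w\rangle=0$. Together with \eqref{eq:Anorm}, this gives
\begin{align*}
0&\leq\sum_{i=1}^N|\partial_iw-A_iw+\omega Z_iw|^2\\
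&=|\nabla w|^2-2\sum_{i=1}^N\re\langle A_iw,\partial_iw\rangle+\omega Z\cdot\nabla|w|^2\\
&\qquad+\bigl(r^2|\nabla X|^2+(\omega^2-1)|Z|^2\bigr)|w|^2 .
\end{align*}
Integrating by parts and using \eqref{eq:comp}, we see that the first integral in
\eqref{eq:I} is at least
\[
\int\bigl(N\omega-Nr^2-(\omega^2-1)|Z|^2\bigr)|w|^2 .
\]
We add the second integral and use $|\nabla X|^2\leq N$ again. By the choice of $\lambda$ and
$\Lambda$,
\[
\mathcal I(w)\geq\int\Bigl((\omega^2-1)\bigl(r^2-|Z|^2\bigr)+\frac{|Z|^2}{\rho^2}\Bigr)|w|^2
\geq\int\frac{r^2}{\rho^2}|w|^2>0,
\]
where the second inequality holds because $|Z|\leq r$ and $\omega^2-1\geq1\geq\rho^{-2}$. The
result now follows from Lemma~\ref{lem:crit}.
\end{proof}

\subsection{A Yang type result}\label{sec:yang}

We now return to the case $\Sigma=M$ and assume that the sectional curvature is at most
$-\kappa^2$ for some $\kappa\geq0$. By McKean's theorem~\cite{mcke}, the spectrum lies above
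$(N-1)^2\kappa^2/4$. As in \eqref{eq:czl}, it is natural to measure the eigenvalues from this
threshold, and so we set
\[
a:=\frac{(N-1)\kappa}{2},\qquad \mu_i:=\lambda_i-a^2 .
\]

\begin{theorem}\label{th:yang}
Let $\Omega$ be a nonempty bounded open subset of an $N$-dimensional Cartan--Hadamard manifold
with sectional curvature at most $-\kappa^2$. Then, for every $n\geq1$,
\begin{equation}\label{eq:mean}
\sum_{i=1}^n(\mu_{n+1}-\mu_i)^2\leq4\sum_{i=1}^n(\mu_{n+1}-\mu_i)\sqrt{\mu_i\,\mu_{n+1}} ,
\end{equation}
and consequently
\begin{equation}\label{eq:yang}
\sum_{i=1}^n(\lambda_{n+1}-\lambda_i)^2\leq17\sum_{i=1}^n(\lambda_{n+1}-\lambda_i)
\Bigl(\lambda_i-\frac{(N-1)^2}{4}\kappa^2\Bigr).
\end{equation}
\end{theorem}

The proof starts from the trace identity of Harrell and Stubbe~\cite{hast}, applied as
in~\cite{czl} to a distance function. We then need a way of estimating the resulting terms
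which uses only the lower bound on the Laplacian of this function. This is the role of the
next lemma.

For the rest of this subsection all functions are real, and $(\cdot,\cdot)$ and $\|\cdot\|$
denote the inner product and norm of $L^2(\Omega)$. We fix $y\notin\overline\Omega$, so that
$r$ is smooth near $\overline\Omega$, with $|\nabla r|=1$ and $\Delta r>2a$. We write
$\partial_r=\nabla r\cdot\nabla$ and, for $u,v\in H^1_0(\Omega)$,
\[
B(u,v):=\int(u\,\partial_rv-v\,\partial_ru),\qquad q(u):=\int|\nabla u|^2-a^2\|u\|^2 .
\]

\begin{lemma}\label{lem:skew}
The form $q$ is positive definite on $H^1_0(\Omega)$. If $u,v\in H^1_0(\Omega)$ and
$(u,v)=0$, then
\begin{equation}\label{eq:skew}
B(u,v)^2\leq4\,\|u\|\,\|v\|\sqrt{q(u)q(v)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $Lu:=\partial_ru+au$. For nonzero $u\in H^1_0(\Omega)$, integration by parts gives
\begin{align*}
(Lu,u)&=\int\Bigl(a-\frac{\Delta r}{2}\Bigr)u^2<0,\\
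\|Lu\|^2&=\|\partial_ru\|^2+\int(a^2-a\Delta r)u^2\leq q(u).
\end{align*}
In particular $Lu\neq0$, and so $q(u)>0$. To prove \eqref{eq:skew} we may assume by
homogeneity that $\|u\|=\|v\|=1$. Consider the matrix
\[
G:=\begin{pmatrix}(Lu,u)&(Lv,u)\\(Lu,v)&(Lv,v)\end{pmatrix}.
\]
Its symmetric part $G_0$ is negative definite, so $\det G_0>0$, and its two off-diagonal
entries differ by $B(u,v)$. Therefore
\[
\tfrac14B(u,v)^2=\det G-\det G_0\leq\det G .
\]
By Bessel's inequality, the columns of $G$ have lengths at most $\|Lu\|$ and $\|Lv\|$. Hence
$\det G\leq\|Lu\|\|Lv\|\leq\sqrt{q(u)q(v)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:yang}]
By Lemma~\ref{lem:skew}, $\mu_i=q(u_i)>0$ for all $i$. Let $b_{ij}:=(ru_i,u_j)$ and
$B_{ij}:=B(u_i,u_j)$. Testing the equation for $u_j$ against $ru_i$, and that for $u_i$
against $ru_j$, we get
\[
(\mu_j-\mu_i)b_{ij}=B_{ij}.
\]
Testing the equation for $u_i$ against $r^2u_i$, and expanding $ru_i$ in eigenfunctions, gives
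the absolutely convergent sum rule
\begin{equation}\label{eq:sumrule}
\sum_{j\geq1}(\mu_j-\mu_i)b_{ij}^2=\int|\nabla(ru_i)|^2-\lambda_i\|ru_i\|^2
=\int|\nabla r|^2u_i^2=1 .
\end{equation}
Write $z:=\mu_{n+1}$, multiply \eqref{eq:sumrule} by $(z-\mu_i)^2$ and sum over $i\leq n$. The
terms with $j\leq n$ may be symmetrised in $i$ and $j$, and their sum is
\[
\frac12\sum_{i,j\leq n}(2z-\mu_i-\mu_j)B_{ij}^2=\sum_{i,j\leq n}(z-\mu_i)B_{ij}^2 .
\]
Since the indices $i$ with $\mu_i=z$ contribute nothing, we arrive at
\begin{equation}\label{eq:trace}
\sum_{i=1}^n(z-\mu_i)^2=\sum_{i:\,\mu_i<z}(z-\mu_i)\sum_{j\geq1}c_{ij}B_{ij}^2 ,
\end{equation}
where $c_{ij}:=1$ for $j\leq n$ and $c_{ij}:=(z-\mu_i)/(\mu_j-\mu_i)$ for $j>n$. We have
\begin{equation}\label{eq:cij}
0<c_{ij}\leq1,\qquad c_{ij}\mu_j\leq z ,
\end{equation}
the last inequality being equivalent, for $j>n$, to $\mu_iz\leq\mu_i\mu_j$.

Now fix $i$ with $\mu_i<z$ and $J\geq1$, and set
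\[
Y:=\sum_{j\leq J}c_{ij}B_{ij}^2,\qquad v:=\sum_{j\leq J}c_{ij}B_{ij}u_j .
\]
Then $B(u_i,v)=Y$, and $(u_i,v)=0$ since $B_{ii}=0$. By \eqref{eq:cij}, $\|v\|^2\leq Y$ and
$q(v)\leq zY$. Lemma~\ref{lem:skew} thus gives $Y^2\leq4Y\sqrt{\mu_iz}$, so that
$Y\leq4\sqrt{\mu_iz}$. Letting $J\to\infty$ and substituting in \eqref{eq:trace} proves
\eqref{eq:mean}. Finally,
\[
4\sqrt{\mu_iz}\leq\frac z2+8\mu_i=\frac12(z-\mu_i)+\frac{17}{2}\mu_i ,
\]
and inserting this in \eqref{eq:mean} yields \eqref{eq:yang}.
\end{proof}

As in the Euclidean case, it follows that each eigenvalue is controlled by the mean of the
preceding ones.

\begin{corollary}\label{cor:mean}
Under the assumptions of Theorem~\ref{th:yang},
\[
\mu_{n+1}\leq\frac{18}{n}\sum_{i=1}^n\mu_i .
\]
In particular, suppose that $\lambda_1\to(N-1)^2\kappa^2/4$ along a sequence of such sets,
which may lie in different manifolds. Then $\lambda_n\to(N-1)^2\kappa^2/4$ for every $n$.
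\end{corollary}

\begin{proof}
Let $z=\mu_{n+1}$ and let $\bar\mu$ be the mean of $\mu_1,\dots,\mu_n$. The function
$\mu\mapsto(z-\mu)(z-18\mu)$ is convex, so Jensen's inequality and \eqref{eq:yang} give
$(z-\bar\mu)(z-18\bar\mu)\leq0$. Hence $z\leq18\bar\mu$. The second assertion follows by
induction on $n$.
\end{proof}

\subsection{Existence of a centre}\label{sec:centre}

It remains to prove Proposition~\ref{prop:centre}. The underlying fact is that no positive
multiple of the Bott class is trivial~\cite{abs}. The same fact is used in the study of
almost commuting matrices, where families such as $T(y)$ below are known as
localisers~\cite{lori}. We give a direct proof by Stokes' theorem which covers even and odd
dimensions together. The dimension of $M$ is still denoted by $d$, and we write $\mathrm d$
for the exterior derivative on $M$.

\begin{proof}[Proof of Proposition~\ref{prop:centre}]
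Let $P$ be the orthogonal projection of $L^2(\Omega;S)$ onto $E\otimes S$, and let $T(y)$ be
the restriction of $PF_y$ to $E\otimes S$. This is a Hermitian matrix which depends smoothly
on $y$. Constant matrices on $S$ commute with $P$, and so \eqref{eq:Gamma} gives
$\Gamma T=(-1)^{d-1}T\Gamma$. We must show that $T(y)$ has a nontrivial kernel for some $y$.
Suppose, on the contrary, that it is always invertible.

Fix $o\in M$, let $B_R$ be the geodesic ball of radius $R$ about $o$, and choose $R_0$ so that
the image of $\Omega$ in $M$ lies in $B_{R_0}$. For $y\neq o$, let
$\nu(y):=X_y(o)/|X_y(o)|\in\mathbb S^{d-1}$. Since $X_y$ is $1$-Lipschitz,
\[
|X_y(x)-X_y(o)|\leq R_0\quad\text{for }x\in\Omega,\qquad
|X_y(o)|=\operatorname{dist}(o,y).
\]
Hence $F_y-\gamma(\nu(y))\to0$ uniformly on $\Omega$ as $\operatorname{dist}(o,y)\to\infty$.
Choose $R>0$ such that $\|T(y)-\gamma(\nu(y))\|\leq1/2$ for $y\notin B_R$, and a smooth
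function $\chi\colon M\to[0,1]$ which equals $0$ on $B_R$ and $1$ outside $B_{R+1}$. As
$\gamma(\nu)$ is unitary, the Hermitian matrix
$\widetilde T:=(1-\chi)T+\chi\gamma(\nu)$ is invertible at every point of $M$. Thus
\[
W:=\widetilde T\,(\widetilde T^2)^{-1/2}
\]
is smooth on $M$. It satisfies $W^2=I$ and $\Gamma W=(-1)^{d-1}W\Gamma$, and it coincides with
$\gamma(\nu)$ outside $B_{R+1}$.

Consider the $(d-1)$-form $\alpha:=\tr\bigl(\Gamma W(\mathrm dW)^{d-1}\bigr)$ on $M$, for which
$\mathrm d\alpha=\tr\bigl(\Gamma(\mathrm dW)^d\bigr)$. Differentiating $W^2=I$ shows that $W$
anticommutes with $\mathrm dW$, so that
\[
W\,\Gamma(\mathrm dW)^d\,W=(-1)^{d-1}(-1)^d\,\Gamma(\mathrm dW)^d=-\Gamma(\mathrm dW)^d .
\]
Conjugation by $W$ preserves the trace, whence $\mathrm d\alpha=0$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
\int_{\partial B_{R+2}}\alpha=0 .
\end{equation}

On the other hand, on $\partial B_{R+2}$ we have $\alpha=(\dim E)\,\nu^*\alpha_0$, where
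\[
\alpha_0:=\tr_S\bigl(\Gamma\gamma(\theta)(\mathrm d\gamma(\theta))^{d-1}\bigr),
\qquad\theta\in\mathbb S^{d-1}.
\]
If $\theta,\xi^2,\dots,\xi^d$ is a positively oriented orthonormal basis, then the matrices
$\gamma(\xi^2),\dots,\gamma(\xi^d)$ anticommute, and \eqref{eq:Gamma} gives
\[
\alpha_0(\xi^2,\dots,\xi^d)=(d-1)!\,\tr_S(\Gamma^2)=\pm(d-1)!\dim S .
\]
So $\alpha_0$ is a nonzero constant multiple of the volume form of the sphere. Moreover, the
vector field $y\mapsto\exp_y^{-1}o$ vanishes only at $o$, where its derivative is $-I$. The map
$\nu\colon\partial B_{R+2}\to\mathbb S^{d-1}$ therefore has degree $(-1)^d$. It follows that
the integral in \eqref{eq:stokes} is not zero, which is a contradiction.
\end{proof}

\section{Discussion}

In two dimensions, Theorem~\ref{th:surf} settles the question of whether the inequality
$\lambda_{n+1}\leq3\lambda_n$ extends from the plane to all simply connected complete
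surfaces of nonpositive curvature. The best constant for this class lies between $2.5387$ and
$2.9$. We have made no serious attempt to optimise the upper value, and we do not know
whether the lower one is the true answer, as it is in the plane~\cite{hszz}.

In higher dimensions our results are less complete. Theorem~\ref{th:gen} shows that the best
constant tends to one, but it gives an excess of order $N^{-1/2}$, whereas the Euclidean
excess is of order $N^{-1}$. The loss occurs when the first-order term in \eqref{eq:I} is
absorbed into a square. On surfaces this could be improved because of the Jacobian identity
behind \eqref{eq:jac}, and we have not found an equally effective substitute for large $N$.
Whether $\lambda_{n+1}\leq(1+4/N)\lambda_n$ on all Cartan--Hadamard manifolds of dimension
$N\geq3$ is thus left open.

Finally, Theorem~\ref{th:yang} shows that a Yang type inequality with the hyperbolic shift
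$(N-1)^2\kappa^2/4$ requires only an upper bound on the curvature. It improves on
\eqref{eq:czl} when $K^2-\kappa^2$ is large compared with the eigenvalues involved, and it
continues to apply when the curvature is unbounded below. For nearly constant curvature
\eqref{eq:czl} remains the stronger estimate, and we do not know whether the constant $17$ can
be reduced to $4$.

\end{document}
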